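\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Choi--Vasseur estimates on\\
fractional higher derivatives for\\ the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 3D Navier--Stokes equations in the whole space with data
of finite energy. Choi and Vasseur bounded the derivatives of any real order
$s\geq1$ in weak-$L^{4/(s+1)}_{loc}$ in terms of the initial energy, for smooth
solutions and, when $s<3$, for Leray's weak solutions. We give an elementary
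proof of their full theorem. The local study consists of one energy
inequality for a derivative of the vorticity and one continuity argument.
They show that a ball of regularity grows out of a point, at a speed equal to
one minus a multiple of the local dissipation. There is no De Giorgi
iteration, no induction on the order of the derivative, no estimate of the
pressure and no Hardy space, and no $\epsilon$-regularity theorem is quoted.
\end{abstract}

\section{Introduction and main result}

Throughout, $\nabla$, $\Delta$, $(-\Delta)^{\alpha/2}$ and convolutions act on
the variable $x\in\R^3$. Our subject is the Navier--Stokes system
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla)u+\nabla P-\Delta u=0,\qquad \dv u=0
\qquad\text{in }(0,T)\times\R^3,
\end{equation}
where $0<T\leq\infty$, with an initial value
\begin{equation}\label{data}
u_0\in L^2(\R^3),\qquad \dv u_0=0.
\end{equation}
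For such data Leray \cite{leray} built global weak solutions which obey
\begin{equation}\label{energy}
\|u(t)\|_{L^2(\R^3)}^2+2\int_0^t\|\nabla u(s)\|_{L^2(\R^3)}^2\,ds
\leq\|u_0\|_{L^2(\R^3)}^2\quad\text{for a.e. }t.
\end{equation}
They are also suitable, that is, they satisfy the local energy inequality of
Caffarelli, Kohn and Nirenberg \cite{ckn}. As in \cite{cv}, a solution with
initial value $u_0$, smooth or not, is always understood to satisfy
\eqref{energy}.

The energy controls more than one derivative. Constantin \cite{constantin}
obtained $\nabla^2u\in L^{4/3-\epsilon}$ in space-time, and Lions \cite{lions}
reached weak-$L^{4/3}$. For smooth solutions, Vasseur \cite{vasseur} bounded
$\nabla^du$ in $L_{loc}^{4/(d+1)-\epsilon}$ by rescaling along the trajectories
of a mollified velocity. Choi and Vasseur \cite{cv} then proved the theorem
below. It attains the limiting exponent, and it covers fractional derivatives
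and weak solutions.

Later, Vasseur and Yang \cite{vy} removed the pressure from the local study and
refined the estimates for derivatives of the vorticity in the Lorentz scale.
Their proof passes through a localized velocity, a De Giorgi iteration and an
induction on the derivatives. Yang \cite{yang} deduced trace and mixed-norm
estimates from existing $\epsilon$-regularity theorems, using $\nabla^2P$ to
reach the derivatives of $u$ itself. Kwon and O\.za\'nski \cite{ko} treated
the hypodissipative equations.

The purpose of this paper is a short and self-contained proof of the
following result.

\begin{thm}[Choi and Vasseur \cite{cv}]\label{main}
For an integer $d\geq1$ and a real $\alpha\in[0,2)$, put
$p=\frac4{d+\alpha+1}$. There are constants $C_{d,\alpha}$, depending only on
$d$ and $\alpha$, for which the following hold.

(I) Let $u$ be a smooth solution of \eqref{ns} on $(0,T)\times\R^3$ with
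initial value \eqref{data}. Then
\begin{equation}\label{main_eq}
\|(-\Delta)^{\frac\alpha2}\nabla^du\|_{L^{p,\infty}(t_0,T;L^{p,\infty}(K))}
\leq C_{d,\alpha}\Big(\|u_0\|_{L^2(\R^3)}^2+\frac{|K|}{t_0}\Big)^{\frac1p}
\end{equation}
for all $d$ and $\alpha$, all $t_0\in(0,T)$ and all bounded open sets
$K\subset\R^3$.

(II) Every $u_0$ as in \eqref{data} admits a suitable weak solution $u$ on
$(0,\infty)\times\R^3$ such that, whenever $d+\alpha<3$, the distribution
$(-\Delta)^{\frac\alpha2}\nabla^du$ is a locally integrable function on
$(0,\infty)\times\R^3$ and satisfies \eqref{main_eq} with $T=\infty$.
\end{thm}

\begin{rem}\label{rem_dist}
We abbreviate $D=(-\Delta)^{\alpha/2}\nabla^d$. For $u\in L^\infty_tL^2_x$, the
distribution $Du$ acts on a test function $\psi$ by
$(-1)^d\iint u\,D\psi\,dxdt$. The integral converges since
$D\psi\in L^1_tL^2_x$.
\end{rem}

\begin{rem}
The only result about fluids which we quote is Leray's construction, needed
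to produce the solution in part (II). The other tools are textbook facts:
the Sobolev and Poincar\'e inequalities on a ball, Liouville's theorem on
volume-preserving flows, and those recalled in section \ref{sec_prelim}.
\end{rem}

The proof rests on three observations. First, in three dimensions the local
dissipation $E(t)=\int_{B(1)}|\nabla u|^2dx$ scales like a velocity, so it can
serve as the speed of a boundary. In a frame which follows the mean flow, we
consider the ball of radius
\[
R(t)=t-A\int_0^tE(s)\,ds,
\]
with $A$ a large constant. Let $\omega=\curl u$. We show that the
scale-invariant $L^2$ norm of $\nabla^m\omega$ stays below $1$ on each smaller
ball whose radius is a quarter of the distance from its center to the
boundary. Indeed, look at the first such ball on which the value $1$ is
reached. Its neighbors are still under control, so at the scale of this ball
every term in the energy identity is at most a constant plus a multiple of
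$E$. The viscosity absorbs the constant, and the retreat of the boundary
absorbs the multiple of $E$. The argument applies directly to any $m\geq2$.

Second, the passage from $\omega$ to $Du$ does not need the equation. At a
fixed time, both the harmonic part of $u$ and the tail of the fractional
Laplacian are bounded in $L^2(\R^3)$ by $\|\nabla u(t)\|_{L^2}$, and Chebyshev's
inequality disposes of them. This replaces the Hardy space estimates of the
pressure and the iterated maximal functions of \cite{cv}.

Finally, we never use the energy structure of the nonlinear term in the local
study. For this reason Leray's mollified equations, which require two separate
De Giorgi arguments and two bootstraps in \cite{cv}, cost only a few lines.

Several ingredients are borrowed. The step from local to global (mollified
flow, incompressibility, Chebyshev's inequality) is due to Vasseur
\cite{vasseur}. Its combination with the maximal function in time and with
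Leray's approximation is from \cite{cv}. For the unmollified equations, a
statement like proposition \ref{local}, under weaker hypotheses, is the local
theorem of Vasseur and Yang \cite{vy}; what is new here is the proof, and its
uniformity in the mollification. The closest precedent for that proof is Tao's
enstrophy localization \cite{tao}, which uses a shrinking ball and a Whitney
decomposition. There the speed of the boundary involves
$\|u(t)\|_{L^\infty}$, and the enstrophy is assumed to be small on the initial
ball. Weighting by the distance to the boundary and rescaling at an extremal
point is a familiar device of geometric analysis (see Schoen \cite{schoen}).

Section \ref{sec_prelim} sets up the notation and states the local study
proposition \ref{local}. Section \ref{sec_local} proves it, and section
\ref{sec_main} derives theorem \ref{main} from it.

\section{Preliminaries, definitions and the main proposition}\label{sec_prelim}

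\noindent\textbf{General notation}\medskip

We write $B(x;r)$ for the ball of center $x$ and radius $r$, and
$B(r)=B(0;r)$. Two nonnegative radial functions
$\phi,\chi\in C_c^\infty(B(1))$ are fixed once and for all. The mollifier
$\phi$ has integral $1$. The cut-off $\chi$ is nonincreasing in $|x|$ and equals
$1$ on $B(\frac12)$. For $r>0$ let $\phi_r=r^{-3}\phi(\cdot/r)$, and let
$\mathcal A_rf(x)$ be the mean value of $f$ on $B(x;r)$. For $r=0$ we set
$f*\phi_0=\mathcal A_0f=f$. No constant below depends on $r$ or on the
solution.

\medskip\noindent\textbf{Weak-$L^p$ spaces and the maximal function in time}\medskip

For $0<p<\infty$ we put
$\|f\|^p_{L^{p,\infty}(Y)}=\sup_{\beta>0}\beta^p|\{y\in Y:|f(y)|>\beta\}|$.
The quasi-norm in \eqref{main_eq} is taken first in $x$ and then in $t$.
If $1<q<p$ and $|Y|<\infty$, then $L^{p,\infty}(Y)$ embeds in $L^q(Y)$, and the
norm $[f]_Y=\sup_{S\subset Y,\,|S|>0}|S|^{\frac1p-1}\int_S|f|$ satisfies
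\begin{equation}\label{normable}
\|f\|_{L^{p,\infty}(Y)}\leq[f]_Y\leq\tfrac p{p-1}\|f\|_{L^{p,\infty}(Y)}.
\end{equation}
For $g\in L^1(0,T)$ let
$\mathcal Mg(t)=\sup_{0<\tau<t}\frac1\tau\int_{t-\tau}^t|g|$. The
Hardy--Littlewood inequality gives
$\|\mathcal Mg\|_{L^{1,\infty}(0,T)}\leq C\|g\|_{L^1(0,T)}$ with an absolute
constant. These facts can be found in \cite{grafakos}.

\medskip\noindent\textbf{The fractional Laplacian}\medskip

For $0<\alpha<2$ and $f\in C_c^\infty(\R^3)$ we have (see \cite{dpv})
\begin{equation}\label{frac}
(-\Delta)^{\frac\alpha2}f(x)=c_\alpha\int_{\R^3}
\frac{2f(x)-f(x+z)-f(x-z)}{2|z|^{3+\alpha}}\,dz.
\end{equation}

\medskip\noindent\textbf{Recovering the gradient from the curl}\medskip

Let $m\geq2$ and $0<a<b$. Every smooth divergence-free field $v$ satisfies
\begin{equation}\label{elliptic}
\|\nabla v\|_{H^m(B(a))}\leq C_{m,a,b}
\big(\|\nabla^m\curl v\|_{L^2(B(b))}+\|\nabla v\|_{L^2(B(b))}\big).
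\end{equation}
To see this, note that $-\Delta\nabla v=\nabla\curl\curl v$ and apply to
$f=\nabla v$ the interior estimate
$\|f\|_{H^m(B(a))}\leq C(\|\Delta f\|_{H^{m-2}(B(b))}+\|f\|_{L^2(B(b))})$
\cite[\S6.3]{evans}. Then apply to $f=\curl v$ the interpolation inequality
$\|f\|_{H^m}\leq C(\|\nabla^mf\|_{L^2}+\|f\|_{L^2})$ on $B(b)$
\cite[Chapter 5]{adams}.

\medskip\noindent\textbf{Definition of (Problem $r$): Leray's approximation in a
moving frame}

\begin{defn}
Let $0\leq r<\infty$ and let $I$ be an interval. A pair $(u,w)$ of smooth vector
fields on $I\times\R^3$ solves (Problem $r$) on $I$ if
\begin{equation}\label{problem}
\partial_tu+(w\cdot\nabla)u+\nabla P-\Delta u=0,\qquad\dv u=0,\qquad
w=u*\phi_r-c(t)
\end{equation}
for some smooth $P$ and some smooth $c:I\to\R^3$. To such a solution we attach
\[
\omega=\curl u,\qquad F=|\nabla u|^2+\mathcal A_r(|\nabla u|^2),\qquad
g(t)=\|\nabla u(t)\|^2_{L^2(\R^3)}.
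\]
\end{defn}

The function $F$ is continuous and $\int_{\R^3}F(t,x)\,dx=2g(t)$. By the
Cauchy--Schwarz inequality applied to $\nabla u*\nabla^j\phi_r$,
\begin{equation}\label{w_by_F}
|\nabla w|^2\leq CF\quad\text{if }r\geq0,\qquad
|\nabla^{j+1}w|^2\leq C_j\,r^{-2j}F\quad\text{if }r>0,\ j\geq0.
\end{equation}

\begin{rem}\label{rem_sym}
The family of these problems has two symmetries. If $X(t)$ is a smooth curve,
then $u(t,X(t)+x)$ and $w(t,X(t)+x)-X'(t)$ solve (Problem $r$), and $F$ becomes
$F(t,X(t)+x)$. If $\epsilon>0$, then
\begin{equation}\label{scaling}
(\tilde u,\tilde w)(s,x)=\epsilon\,(u,w)(t_1+\epsilon^2s,x_1+\epsilon x)
\end{equation}
solves (Problem $r/\epsilon$), and
$\tilde F(s,x)=\epsilon^4F(t_1+\epsilon^2s,x_1+\epsilon x)$.
\end{rem}

\begin{rem}\label{rem_leray}
For $r=0$ and $c=0$ we recover \eqref{ns}. For $r>0$ and $c=0$ we have Leray's
approximation, about which we use the following classical facts. Given
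\eqref{data}, it has a smooth solution $u_r$ on $(0,\infty)$ which starts from
$u_0*\phi_r$ and satisfies \eqref{energy}. Along some sequence $r_n\to0$, these
solutions converge weakly-$*$ in $L^\infty(0,\infty;L^2(\R^3))$ to a suitable
weak solution of \eqref{ns} with initial value $u_0$ (see \cite{leray}, and
\cite{lemarie,bci} for the suitability).
\end{rem}

\noindent\textbf{The local study proposition}

\begin{prop}\label{local}
For each integer $m\geq2$ there is $\eta=\eta(m)>0$ with the following
property. Let $0\leq r<\infty$, and let $(u,w)$ solve (Problem $r$) on $[0,1]$
with
\[
\int_{B(1)}w(t,x)\,dx=0\quad\text{for all }t\in[0,1],\qquad
\int_0^1\!\!\int_{B(1)}F\,dxdt\leq\eta.
\]
Then
\[
\int_{B(1/16)}|\nabla^m\omega(1,x)|^2\,dx\leq8^{2m+1}.
\]
\end{prop}

\section{Proof of the local study proposition \ref{local}}\label{sec_local}

In this section $m\geq2$ is fixed and $W=\nabla^m\omega$. Subsection
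\ref{sub_energy} contains an estimate on one ball at one time. Subsection
\ref{sub_cont} applies it to the first ball on which the desired bound could
fail.

\subsection{An energy inequality on one ball}\label{sub_energy}

The point of the next lemma is that its right-hand side is linear in $e$,
although $e$ is not assumed to be small, and that $N$ is arbitrary.

\begin{lem}\label{one_ball}
Given $\Lambda,N>0$, there is $C_*=C_*(m,\Lambda,N)>0$ with the following
property. Let $(u,w)$ solve (Problem $r$) for some $r\geq0$, and suppose that
at a certain time
\[
\|\chi W\|_{L^2}=1\qquad\text{and}\qquad\|W\|_{L^2(B(3))}\leq\Lambda.
\]
Then at that time
\[
\frac d{dt}\|\chi W\|_{L^2}^2\leq-N+C_*e,\qquad\text{where}\quad
e=\int_{B(3)}F\,dx+\|w\|^2_{L^6(B(1))}.
\]
\end{lem}

\begin{proof}
Here $C$ and $C_1$ depend only on $m$ and $\Lambda$. We claim that
\begin{equation}\label{bounds}
\|\nabla u\|_{H^m(B(2))}+\|\nabla w\|_{H^m(B(1))}+\|w\|_{L^\infty(B(1))}
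\leq C(1+\sqrt e).
\end{equation}
The first term is handled by \eqref{elliptic}. If $r\leq1$, the second term is
at most the first by Young's inequality for convolutions. If $r>1$, it is at
most $C\sqrt e$ by \eqref{w_by_F}. The third term is at most
$C\|w\|_{H^2(B(1))}\leq C(\|w\|_{L^6(B(1))}+\|\nabla w\|_{H^1(B(1))})$.
This proves \eqref{bounds}.

Apply $\nabla^m\curl$ to \eqref{problem}. The pressure drops out, and Leibniz's
rule gives
\[
\partial_tW+(w\cdot\nabla)W-\Delta W=G,\qquad
|G|\leq C\sum_{i+j=m}|\nabla^i\nabla w|\,|\nabla^j\nabla u|.
\]
On $B(1)$ we use $H^2\subset L^\infty$ for the terms with $i=0$ or $j=0$, and
$H^1\subset L^4$ on both factors for the other terms. Hence
\[
\|G\|_{L^2(B(1))}\leq C\|\nabla w\|_{H^m(B(1))}\|\nabla u\|_{H^m(B(1))}
\leq C(1+e).
\]
Multiply the equation of $W$ by $2\chi^2W$ and integrate. Since $\dv w=0$,
\begin{equation}\label{identity}
\begin{split}
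\frac d{dt}\|\chi W\|^2_{L^2}+2\|\nabla(\chi W)\|^2_{L^2}
&=\int\big(2|\nabla\chi|^2+w\cdot\nabla(\chi^2)\big)|W|^2+2\int\chi^2W\cdot G\\
&\leq C_1(1+e).
\end{split}
\end{equation}

It remains to bound the viscous term from below. Put $\kappa=C_1+N$. By
considering $|\xi|^2\geq\kappa$ and $|\xi|^2<\kappa$ in turn, we see that
\[
\kappa\leq2|\xi|^2+\kappa(1+\kappa)^m(1+|\xi|^2)^{-m}
\qquad\text{for all }\xi\in\R^3.
\]
Moreover, $m$ integrations by parts against a test function show that
$\|\chi W\|^2_{H^{-m}(\R^3)}\leq C\|\omega\|^2_{L^2(B(1))}\leq Ce$.
Plancherel's theorem therefore yields
\[
C_1+N=\kappa\|\chi W\|^2_{L^2}\leq2\|\nabla(\chi W)\|^2_{L^2}+C_2e
\]
with $C_2=C_2(m,\Lambda,N)$. Together with \eqref{identity}, this proves the
lemma with $C_*=C_1+C_2$.
\end{proof}

\subsection{A continuity argument on a ball of variable radius}\label{sub_cont}

\begin{proof}[Proof of proposition \ref{local}]
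Let $A>0$ be a constant depending only on $m$, to be chosen in step 3, and let
$\eta=1/(2A)$. Define
\[
E(t)=\int_{B(1)}F(t,x)\,dx,\qquad R(t)=t-A\int_0^tE(s)\,ds,\qquad
\ell(t,y)=\frac{R(t)-|y|}4.
\]
Then $R\in C^1([0,1])$, $R(0)=0$, $R\leq1$ and $R(1)\geq\frac12$. On the compact
set $\Sigma=\{(t,y)\in[0,1]\times\R^3:\ell(t,y)\geq0\}$, consider
\[
\Phi(t,y)=\ell^{2m+4}\int_{\R^3}\chi(z)^2\,|W(t,y+\ell z)|^2\,dz,
\qquad\ell=\ell(t,y).
\]
This function is continuous, and it vanishes where $\ell=0$. We claim that
\begin{equation}\label{claim}
\Phi<1\quad\text{on }\Sigma.
\end{equation}
The proposition follows from \eqref{claim}, because $\ell(1,0)\geq\frac18$ and
$\Phi(t,y)\geq\ell^{2m+1}\int_{B(y;\ell/2)}|W(t,x)|^2dx$.

\medskip\noindent\textbf{Step 1: the first bad ball.}
Suppose that \eqref{claim} fails, and let $t_*$ be the smallest time which
occurs in the compact set $\{\Phi\geq1\}$. Let $(t_*,y)$ be any point of this
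set. Then $\ell(t_*,y)>0$, so $t_*>0$. For $t$ slightly less than $t_*$ we have
$(t,y)\in\Sigma$ and $\Phi(t,y)<1$. Thus $\Phi(t_*,y)=1$ and
$\partial_t\Phi(t_*,y)\geq0$. Fixing one such point $y_*$, we have
\begin{equation}\label{touch}
\Phi(t_*,\cdot)\leq1,\qquad\Phi(t_*,y_*)=1,\qquad
\partial_t\Phi(t_*,y_*)\geq0.
\end{equation}

\noindent\textbf{Step 2: rescaling.}
Let $\epsilon=\ell(t_*,y_*)\in(0,\frac14]$, and apply \eqref{scaling} with
$(t_1,x_1)=(t_*,y_*)$. With $\tilde W=\nabla^m\curl\tilde u$, a change of
variables gives
\begin{equation}\label{Phi_scaled}
\Phi(t_*+\epsilon^2s,y_*+\epsilon z)
=\mu^{2m+1}\int_{\R^3}\chi\Big(\frac{x-z}\mu\Big)^2|\tilde W(s,x)|^2\,dx
\end{equation}
as long as $\mu=\mu(s,z)=\epsilon^{-1}\ell(t_*+\epsilon^2s,y_*+\epsilon z)$ is
positive.

We check the hypotheses of lemma \ref{one_ball} at $s=0$. Since $\mu(0,0)=1$,
we have $\|\chi\tilde W(0)\|_{L^2}=1$. For $|z|\leq3$ we have
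$\mu(0,z)\geq1-|z|/4\geq\frac14$, so \eqref{touch} and \eqref{Phi_scaled} imply
\[
\int_{B(z;1/8)}|\tilde W(0,x)|^2\,dx\leq4^{2m+1}.
\]
A fixed number of these balls cover $B(3)$. Hence
$\|\tilde W(0)\|_{L^2(B(3))}\leq\Lambda$, where $\Lambda$ depends only on $m$.

Next we estimate the quantity $e$ for $(\tilde u,\tilde w)$ at $s=0$. Note that
$B(y_*;3\epsilon)\subset B(R(t_*))\subset B(1)$. Since $w$ has mean zero on
$B(1)$, the Sobolev--Poincar\'e inequality and \eqref{w_by_F} give
$\|w(t_*)\|^2_{L^6(B(1))}\leq CE(t_*)$. Therefore
\begin{equation}\label{e_bound}
e=\epsilon\int_{B(y_*;3\epsilon)}F(t_*,x)\,dx
+\epsilon\,\|w(t_*)\|^2_{L^6(B(y_*;\epsilon))}\leq C_0\,\epsilon E(t_*)
\end{equation}
with an absolute constant $C_0$.

\medskip\noindent\textbf{Step 3: the contradiction.}
Differentiate \eqref{Phi_scaled} in $s$ at $(s,z)=(0,0)$. As
$\partial_s\mu(0,0)=\frac\epsilon4(1-AE(t_*))$, we get
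\begin{equation}\label{derivative}
\epsilon^2\partial_t\Phi(t_*,y_*)=\frac\epsilon4\big(1-AE(t_*)\big)J
+\frac d{ds}\|\chi\tilde W(s)\|^2_{L^2}\Big|_{s=0},
\end{equation}
where
\[
J=2m+1-\int_{\R^3}x\cdot\nabla(\chi^2)(x)\,|\tilde W(0,x)|^2\,dx.
\]
Since $\chi$ is radially nonincreasing, $x\cdot\nabla(\chi^2)\leq0$, and so
\[
4\leq J\leq N:=2m+1+\|\nabla(\chi^2)\|_{L^\infty}\Lambda^2.
\]
Thus the first term on the right of \eqref{derivative} is at most
$\frac N2-A\epsilon E(t_*)$. By lemma \ref{one_ball} with these $\Lambda$ and
$N$, and by \eqref{e_bound}, the second term is at most
$-N+C_*C_0\,\epsilon E(t_*)$. The constants $\Lambda$, $N$, $C_*$ and $C_0$ do
not depend on $A$, so we may take $A=C_*C_0$. Then
\[
\epsilon^2\partial_t\Phi(t_*,y_*)\leq-\frac N2<0,
\]
contrary to \eqref{touch}. This proves \eqref{claim}.
\end{proof}

\section{Proof of the main theorem \ref{main}}\label{sec_main}

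From now on $d\geq1$ and $\alpha\in[0,2)$ are fixed, $m=d+3$, and constants
depend only on $d$ and $\alpha$. Subsection \ref{sub_fixed} passes from the
vorticity to $Du$. Subsection \ref{sub_uniform} gives an estimate for
(Problem $r$) which is uniform in $r$, and subsection \ref{sub_end} reads off
both parts of the theorem.

\subsection{From the vorticity to fractional derivatives at a fixed time}
\label{sub_fixed}

\begin{lem}\label{fixed_time}
Let $v\in C^\infty(\R^3)\cap H^1(\R^3)$ be divergence-free. Then $Dv$ is a
continuous function, and there is $h\geq0$ with
$\|h\|_{L^2(\R^3)}\leq C\|\nabla v\|_{L^2(\R^3)}$ such that
\[
|Dv(x)|\leq C\|\nabla^m\curl v\|_{L^2(B(x;1/16))}+h(x)
\qquad\text{for all }x\in\R^3.
\]
\end{lem}

\begin{proof}
Let $h_1(x)=\|\nabla v\|_{L^2(B(x;1/16))}$. By Fubini's theorem,
$\|h_1\|_{L^2}\leq C\|\nabla v\|_{L^2}$. The embedding
$H^{d+3}\subset C^{d+1}$, applied to $\nabla v$, and \eqref{elliptic} give
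\begin{equation}\label{C2}
\|\nabla^dv\|_{C^2(B(x;1/32))}
\leq C\|\nabla^m\curl v\|_{L^2(B(x;1/16))}+Ch_1(x).
\end{equation}
This settles the case $\alpha=0$.

For $0<\alpha<2$ put $k(z)=c_\alpha(1-\chi(32z))|z|^{-3-\alpha}$. This kernel is
smooth, and it lies in $L^1\cap L^2$ together with all its derivatives. Formula
\eqref{frac} reads $(-\Delta)^{\alpha/2}f=Sf-k*f$, where
\[
Sf(x)=c_\alpha\int\frac{2f(x)-f(x+z)-f(x-z)}{2|z|^{3+\alpha}}\,\chi(32z)\,dz
+f(x)\int k.
\]
The operator $S$ is symmetric and is defined on all smooth functions. By
Taylor's formula, $|Sf(x)|\leq C\|f\|_{C^2(B(x;1/32))}$. By duality,
\[
Dv=S\nabla^dv-(\nabla^dk)*v=S\nabla^dv-(\nabla^{d-1}k)*\nabla v,
\]
and both terms are continuous. The first is controlled by \eqref{C2}. The $L^2$
norm of the second is at most $\|\nabla^{d-1}k\|_{L^1}\|\nabla v\|_{L^2}$. So we
can take $h=Ch_1+|(\nabla^{d-1}k)*\nabla v|$.
\end{proof}

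\subsection{An estimate which is uniform in $r$}\label{sub_uniform}

\begin{prop}\label{uniform}
Let $0\leq r<\infty$, and let $(u,w)$ solve (Problem $r$) on $(0,T)$ with $c=0$,
$\sup_t\|u(t)\|_{L^2}<\infty$ and $g\in L^1(0,T)$. Then, for $t_0\in(0,T)$ and
any bounded open set $K$,
\begin{equation}\label{uniform_eq}
\|Du\|^p_{L^{p,\infty}(t_0,T;L^{p,\infty}(K))}
\leq C\Big(\int_0^Tg(t)\,dt+\frac{|K|}{t_0}\Big).
\end{equation}
\end{prop}

\begin{proof}
We first find a constant $L$ such that
\begin{equation}\label{level}
\big|\{x\in\R^3:|Du(t,x)|>L\epsilon^{-4/p}\}\big|
\leq C\epsilon^4\Big(g(t)+\frac1{\epsilon^2}\int_{t-\epsilon^2}^tg(s)\,ds\Big)
\end{equation}
whenever $0<\epsilon^2<t<T$ and $g(t)<\infty$. Under \eqref{scaling} with
$(t_1,x_1)=(t-\epsilon^2,0)$ we have
$D\tilde u(1,x)=\epsilon^{4/p}(Du)(t,\epsilon x)$ and
$\tilde g(s)=\epsilon g(t_1+\epsilon^2s)$. So it is enough to prove
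\eqref{level} with $t=\epsilon=1$, for a solution on $[0,1]$.

The field $\mathcal A_1w$ is smooth and divergence-free, and it is bounded by
$C\sup_s\|u(s)\|_{L^2}$. Its flow, defined by
\[
\partial_sX(s,x)=(\mathcal A_1w)(s,X(s,x)),\qquad X(1,x)=x,
\]
therefore exists for $s\in[0,1]$, and each $X(s,\cdot)$ is a diffeomorphism of
$\R^3$ which preserves the Lebesgue measure. Consequently the function
\[
H(x)=\int_0^1\!\!\int_{B(1)}F(s,X(s,x)+y)\,dyds
\]
satisfies $\int_{\R^3}H\,dx=2|B(1)|\int_0^1g$.

Fix $x$ with $H(x)\leq\eta$, and pass to the frame moving with $X(\cdot,x)$ as
in remark \ref{rem_sym}. By the choice of $X$, the new advection velocity has
mean zero on $B(1)$. Proposition \ref{local} applies and gives
$\|\nabla^m\omega(1)\|^2_{L^2(B(x;1/16))}\leq8^{2m+1}$. Let $h$ come from lemma
\ref{fixed_time} with $v=u(1)$. If also $h(x)\leq1$, then $|Du(1,x)|\leq L$ for
a constant $L$. By Chebyshev's inequality,
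\[
|\{|Du(1,\cdot)|>L\}|\leq|\{h>1\}|+|\{H>\eta\}|
\leq C\Big(g(1)+\int_0^1g\Big).
\]
This proves \eqref{level}.

Now fix $t$ with $g(t)<\infty$. Given $\beta>0$, define $\epsilon$ by
$\beta=L\epsilon^{-4/p}$, so that $\beta^p=L^p\epsilon^{-4}$. If $\epsilon^2<t$,
we use \eqref{level}. If $\epsilon^2\geq t$, then $\beta^p\leq L^pt^{-2}$.
In both cases
\[
\beta^p\,|\{x\in K:|Du(t,x)|>\beta\}|
\leq C\Big(g(t)+\mathcal Mg(t)+\frac{|K|}{t^2}\Big).
\]
So the right-hand side bounds $\|Du(t)\|^p_{L^{p,\infty}(K)}$ for almost every
$t$. We take the quasi-norm of $L^{1,\infty}(t_0,T)$. Since
$\|f\|^p_{L^{p,\infty}}=\||f|^p\|_{L^{1,\infty}}$ and
$\int_{t_0}^\infty t^{-2}dt=1/t_0$, the Hardy--Littlewood inequality gives
\eqref{uniform_eq}.
\end{proof}

\subsection{Proof of theorem \ref{main}, parts (I) and (II)}\label{sub_end}

\begin{proof}[Proof of part (I)]
The pair $(u,u)$ solves (Problem $0$) with $c=0$. By \eqref{energy} we have
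$2\int_0^Tg\leq\|u_0\|^2_{L^2}$ and $\|u(t)\|_{L^2}\leq\|u_0\|_{L^2}$; the latter
holds at every time by continuity and Fatou's lemma. So \eqref{main_eq} follows
from proposition \ref{uniform}.
\end{proof}

\begin{proof}[Proof of part (II)]
Let $u_n=u_{r_n}$ and its limit $u$ be as in remark \ref{rem_leray}. They do
not depend on $d$ or $\alpha$. By remark \ref{rem_dist}, $Du_n\to Du$ as
distributions. By proposition \ref{uniform} and \eqref{energy}, every $u_n$
satisfies \eqref{main_eq} with $T=\infty$ and the same constant. Call the
right-hand side $a$.

Assume that $d+\alpha<3$, that is, $p>1$. Fix $q\in(1,p)$ and
$t_1\in(t_0,\infty)$, and let $\Omega=(t_0,t_1)\times K$. Consider the set
\[
\mathcal C=\Big\{f\in L^q(\Omega):\
\big[\,t\mapsto[f(t,\cdot)]_K\big]_{(t_0,t_1)}
\leq\big(\tfrac p{p-1}\big)^2a\Big\}.
\]
By \eqref{normable} and the embedding $L^{p,\infty}\subset L^q$ in each variable,
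$\mathcal C$ contains every $Du_n$ and is bounded in $L^q(\Omega)$. It is convex,
because $[\,\cdot\,]$ is a norm which is monotone in $|f|$. It is closed, by
Fatou's lemma applied in $x$ and then in $t$ along an almost everywhere
convergent subsequence. Hence $\mathcal C$ is weakly compact in $L^q(\Omega)$,
and the restriction of $Du$ to $\Omega$ belongs to $\mathcal C$.

As $t_0$, $t_1$ and $K$ are arbitrary, $Du$ is locally integrable on
$(0,\infty)\times\R^3$. Using \eqref{normable} once more, we obtain
\[
\|Du\|_{L^{p,\infty}(t_0,t_1;L^{p,\infty}(K))}\leq\big(\tfrac p{p-1}\big)^2a.
\]
Letting $t_1\to\infty$ and enlarging $C_{d,\alpha}$ completes the proof.
\end{proof}

\end{document}
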